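\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\na{\nabla}
\def\bn{\overline\nabla}
\def\p{\partial}
\def\ep{\epsilon}
\def\om{\omega}
\def\Ric{\mathrm{Ric}}
\def\Hess{\mathrm{Hess}}
\def\div{\mathrm{div}}

\begin{document}

\title[A topological Bernstein theorem]{A topological Bernstein theorem for area-minimizing hypersurfaces in manifolds of non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the critical dimension of the Bernstein problem persists in curved space, in a topological form. In a manifold of dimension at most seven with non-negative curvature operator, Euclidean volume growth and quadratic curvature decay, every area-minimizing hypersurface is simply connected and has the rational homology of a point. In ambient dimension five it is homeomorphic to $\R^4$. The statement fails in dimension eight. It also fails in Ricci-flat manifolds of dimensions six and seven, where we construct examples.
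\end{abstract}

\maketitle

\section{Introduction}

Behind the solution of the Bernstein problem lies the theorem of Fleming, Almgren and Simons \cite{Si} that a complete area-minimizing hypersurface in $\R^{n+1}$ is a hyperplane when $n\le6$. In $\R^8$ the Simons cone is minimizing \cite{BDG}, and Hardt--Simon \cite{HS} smoothed it to an area-minimizing hypersurface diffeomorphic to $S^3\times\R^4$. So two properties are lost at once in dimension eight: flatness and topological triviality. For $n\le6$, flatness also holds for two-sided stable hypersurfaces of Euclidean volume growth, by Schoen--Simon--Yau \cite{SSY} and Bellettini \cite{Be}. The growth assumption has since been removed, the last case by Hong--Li--Wang \cite{HLW}.

The proofs for $n\le 6$ use Simons' identity. In a curved ambient space this identity contains derivatives of the curvature tensor, which no sign condition controls, and the geometric conclusion does fail. Ding--Jost--Xin \cite{DJX} considered complete non-compact manifolds $N^{n+1}$ with

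\smallskip
\noindent C1) $\Ric\ge0$;\\
C2) $\mathrm{Vol}(B_r)\ge c\,r^{n+1}$ for some $c>0$;\\
C3) $|\mathrm{Rm}|\le C r^{-2}$, where $r$ is the distance from a fixed point.
\smallskip

\noindent They proved that there is no area-minimizing hypersurface if the non-radial Ricci curvature is at least $\kappa'r^{-2}$ with $\kappa'>(n-2)^2/4$. They also showed that this constant is sharp, and that for every $n\ge3$ there are positively curved convex hypersurfaces which do contain area-minimizing hypersurfaces. Hong--Wang \cite{HW1} found a stable hypersurface in a positively curved $\R^4$ that is not totally geodesic. Rigidity theorems are available for $n=3,4$ under non-negative sectional curvature and uniformly positive scalar curvature \cite{CLS,HW1,HW2}, but the latter is incompatible with C3).

This leaves open what the area-minimizing hypersurfaces below the threshold of \cite{DJX} look like, and whether dimension seven has any meaning for them. We answer both questions when C1) is strengthened to

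\smallskip
\noindent C1$'$) the curvature operator is non-negative.
\smallskip

\noindent Every convex hypersurface of Euclidean space satisfies C1$'$), and so do the examples of \cite{DJX}. Our main result, Theorem \ref{main}, is the following.

\smallskip
\emph{Let $3\le n\le6$ and let $N^{n+1}$ satisfy C1$'$), C2), C3). Every complete connected two-sided stable minimal hypersurface $M$ of at most Euclidean volume growth, and in particular every area-minimizing one, is simply connected and has the rational homology of a point. If $n\le4$, then $M$ is homeomorphic to $\R^n$.}
\smallskip

The range $n\le6$ is optimal because of the Hardt--Simon hypersurface. Nor can C1$'$) be replaced by C1). In Theorem \ref{examples} we find an area-minimizing $S^1\times\R^4$ in a Calabi--Yau threefold and an area-minimizing $S^2\times\R^4$ in a $G_2$ manifold. Our method does not detect torsion, so for $n=5,6$ we do not prove that $M$ is contractible.

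Earlier topological results on stable hypersurfaces mainly concern $1$-forms and the number of ends; see Palmer \cite{Pa}, Cao--Shen--Zhu \cite{CSZ} and Li--Wang \cite{LW}. Tanno \cite{Ta} excluded $L^2$ harmonic forms of all degrees for $n\le4$ in Euclidean space. Bei--Pipoli \cite{BP} extended this to curved ambient spaces, in higher dimensions under a condition on the principal curvatures. For $n=3$, a diffeomorphism statement close to ours appears in \cite{HW1}.

We replace the subsolution $|A|$ of Simons by a power of the length of a harmonic form. If $\om$ is a closed and coclosed $p$-form on $M$ and $q=\max\{p,n-p\}$, then $\phi=|\om|^{1-1/q}$ satisfies
\[
\Delta\phi+\frac{(n-q)(q-1)}{n}\,|A|^2\phi\ge0 .
\]
The coefficient is at most $1$ in all degrees exactly when $n\le6$. This removes the topology that is invisible from infinity (Theorem \ref{L2}). The same computation on the cross-sections at infinity gives Simons' eigenvalue estimate without his identity (Proposition \ref{closed}). That estimate contradicts stability when $(n-2)^2/4<n-1$, which again means $n\le6$. Using powers of a norm together with a refined Kato inequality is a familiar device; see \cite{PRS}. The passage to a cone at infinity follows \cite{DJX}.

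\section{Preliminaries}

Throughout, $M^n$ is a complete connected two-sided minimal hypersurface immersed in $N^{n+1}$, with unit normal $\nu$ and second fundamental form $A$. It is \emph{stable} if
\begin{equation}\label{stab}
\int_M\big(|A|^2+\Ric(\nu,\nu)\big)\phi^2\le\int_M|\na\phi|^2
\end{equation}
for all compactly supported Lipschitz functions $\phi$. This is equivalent to the existence of a positive supersolution of the Jacobi equation \cite{FS}, so \eqref{stab} holds on every covering of a domain in $M$.

We say that $M$ has \emph{at most Euclidean volume growth} if the part of $M$ lying over $B_r$ has area at most $Cr^n$ for large $r$. An \emph{area-minimizing hypersurface} is a component of the boundary of a set that minimizes perimeter on compact subsets. For $n\le6$ it is smooth, two-sided and stable. Under C1) it has at most Euclidean volume growth, by comparison with geodesic spheres.

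For a closed and coclosed $p$-form $\om$, the Bochner formula reads
\[
\tfrac12\Delta|\om|^2=|\na\om|^2+\cW(\om).
\]
The quadratic form $\cW$ depends linearly on the curvature operator $\cR$, and it is non-negative when $\cR\ge0$ \cite{GM}. For a symmetric endomorphism $A$, let $A\wedge A$ be the map $x\wedge y\mapsto Ax\wedge Ay$. Under C1$'$) the Gauss equation gives $\cR_M\ge A\wedge A$. The next estimate is known; see Savo \cite{Sa}.

\begin{lemma}\label{weitz}
Suppose that an $m$-dimensional manifold satisfies $\cR\ge kI+A\wedge A$, with $A$ symmetric and trace-free. Then for $1\le p\le m-1$,
\[
\cW(\om)\ge p(m-p)\Big(k-\frac{|A|^2}{m}\Big)|\om|^2 .
\]
If equality holds at a point where $\om\ne0$ and $A\neq0$, then $A$ has exactly two eigenvalues there, of multiplicities $p$ and $m-p$.
\end{lemma}

\begin{proof}
Let $e_i$ be an orthonormal eigenbasis of $A$, with eigenvalues $\kappa_i$. The operator $kI+A\wedge A$ is diagonal in the basis $e_i\wedge e_j$. Hence its Weitzenb\"ock form is diagonal in the basis $e^J$, $|J|=p$, with entries
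\[
\sum_{i\in J,\ j\notin J}(k+\kappa_i\kappa_j)=p(m-p)k-H_J^2,\qquad H_J=\sum_{i\in J}\kappa_i=-\sum_{j\notin J}\kappa_j .
\]
By the Cauchy inequality, $|A|^2\ge H_J^2/p+H_J^2/(m-p)$. Equality holds only if $\kappa_i$ is constant on $J$ and on its complement.
\end{proof}

The following is a form of the refined Kato inequality \cite{CGH}.

\begin{lemma}\label{kato}
Let $\om$ be a closed and coclosed $p$-form on an $m$-dimensional manifold, $1\le p\le m-1$. Put $q=\max\{p,m-p\}$ and $w=(|\om|^2+\ep)^{1/2}$ with $\ep>0$. Then
\begin{equation}\label{k1}
w\Delta w\ge\frac1q|\na w|^2+\cW(\om),
\end{equation}
and for every $s\ge1-1/q$,
\begin{equation}\label{k2}
\Delta w^s\ge s\,w^{s-2}\,\cW(\om).
\end{equation}
\end{lemma}

\begin{proof}
At a given point choose an orthonormal frame in which $\na w$ is a multiple of $e_1$. Then $|\na w|\le|\na_1\om|$. Write $\na_i\om=\alpha_i+e^1\wedge\beta_i$, where $\alpha_i,\beta_i$ do not involve $e^1$. The equations $d\om=0$ and $d^*\om=0$ give
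\[
\alpha_1=\sum_{i>1}e^i\wedge\beta_i,\qquad \beta_1=-\sum_{i>1}\iota_{e_i}\alpha_i .
\]
Each coefficient of $\alpha_1$ is a sum of $p$ terms and each coefficient of $\beta_1$ is a sum of $m-p$ terms. No term is used twice. Therefore
\[
|\alpha_1|^2\le p\sum_{i>1}|\beta_i|^2,\qquad |\beta_1|^2\le(m-p)\sum_{i>1}|\alpha_i|^2,
\]
and so $|\na\om|^2\ge(1+1/q)|\na w|^2$. The Bochner formula now gives \eqref{k1}. Since $\Delta w^s=sw^{s-2}\big(w\Delta w+(s-1)|\na w|^2\big)$, we also get \eqref{k2}.
\end{proof}

We write $\lambda_1$ for the lowest eigenvalue of an operator on a closed manifold.

\begin{proposition}\label{closed}
Let $Y^m$ be closed and connected, $2\le m\le6$. Suppose that $\cR\ge kI+A\wedge A$ for a constant $k>0$ and a smooth trace-free symmetric tensor $A$, and that
\[
\lambda_1:=\lambda_1(-\Delta-|A|^2)>-mk .
\]
Then $\pi_1(Y)$ is finite, and every connected covering of $Y$ has $b_p=0$ for $0<p<m$.
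\end{proposition}

\begin{proof}
Put $\gamma=(m-1)/m$. Lemma \ref{weitz} with $p=1$ gives $\Ric\ge\gamma(mk-|A|^2)$. If $m=2$, the constant test function gives $\int|A|^2<2k\,\mathrm{Vol}(Y)$, so $\chi(Y)>0$ by Gauss--Bonnet.

If $m\ge3$, let $u>0$ be the first eigenfunction, and let $\Ric_{\min}$ be the least eigenvalue of the Ricci tensor. Then
\[
u\,\Ric_{\min}-\gamma\Delta u\ge\gamma(mk+\lambda_1)\,u .
\]
Antonelli--Xu \cite[Theorem 1]{AX} proved that a closed manifold has finite fundamental group if $u\,\Ric_{\min}-\gamma\Delta u\ge cu$ for some smooth $u>0$, some $c>0$ and some $0\le\gamma\le\frac{m-1}{m-2}$. So $\pi_1(Y)$ is finite.

Passing to a finite covering does not change $\lambda_1$. Suppose that $\om\ne0$ is a harmonic $p$-form on such a covering, and put $s=\frac m{p(m-p)}$. The inequality $s\ge1-1/q$ is equivalent to $(m-q)(q-1)\le m$. It holds because $(m-q)(q-1)\le\lfloor(m-1)^2/4\rfloor\le m$ for $m\le6$. By Lemma \ref{weitz} and \eqref{k2},
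\[
\Delta w^s+|A|^2w^s\ge mk\,|\om|^2w^{s-2}.
\]
Multiplying by $w^s$ and integrating, we obtain
\[
\lambda_1\int w^{2s}\le-mk\int|\om|^2w^{2s-2}.
\]
Letting $\ep\to0$ gives $\lambda_1\le-mk$, a contradiction.
\end{proof}

In the round sphere the next statement follows from Simons' estimate \cite{Si}. Its constant is attained by the Clifford hypersurfaces.

\begin{corollary}
Let $Y^m$, $2\le m\le6$, be a closed connected two-sided minimal hypersurface in a manifold with $\cR\ge I$. Then either the universal covering of $Y$ is a closed rational homology sphere, or
\[
\lambda_1\big(-\Delta-|A|^2-\Ric(\nu,\nu)\big)\le-2m .
\]
\end{corollary}

\begin{proof}
We have $\Ric(\nu,\nu)\ge m$ and $\cR_Y\ge I+A\wedge A$. Apply Proposition \ref{closed} with $k=1$.
\end{proof}

\section{Constructions of area-minimizing hypersurfaces with topology}

We first show that a condition on the Ricci curvature is not enough. Let $\pi:N^{n+1}\to S^k$ be a vector bundle of rank at least two with a metric connection. Suppose that $N$ carries a smooth complete metric which, away from the zero section, has the form
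\begin{equation}\label{bundle}
dr^2+a(r)^2\,\pi^*g_{S^k}+h_r .
\end{equation}
Here $r$ is the distance from the zero section, $a(0)>0$, and $h_r$ is a homogeneous metric on the spheres of the fibres which is preserved by parallel transport. Let $W(r)$ be the area of the level set of $r$. Its mean curvature is $H=W'/W$.

\begin{theorem}\label{calib}
Suppose that $\Ric\ge0$, $H>0$, $na'/a\le H$ and $\lim_{r\to\infty}aH\ge k$. Then the preimage under $\pi$ of an equator of $S^k$ is area-minimizing.
\end{theorem}

\begin{proof}
The Riccati inequality $H'\le-H^2/n$ gives $(aH)'\le aH(a'/a-H/n)\le0$. Hence $P=k/(aH)$ is non-decreasing and $0<P\le1$. Moreover $P/r$ is smooth up to $r=0$.

Let $\theta\in[0,\pi]$ be the distance from a pole of $S^k$, and let $e_\theta$ be the unit horizontal vector field in the direction of $\theta$. Put
\[
X=\frac{P\cos\theta\,\p_r-\sin\theta\,e_\theta}{\sqrt D},\qquad D=P^2\cos^2\theta+\sin^2\theta .
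\]
This is a unit vector field, locally Lipschitz except at the two poles of the zero section. Using $HP=k/a$, we compute
\begin{align*}
\div X&=\frac{HP\cos\theta}{\sqrt D}+\frac{P'\cos\theta\sin^2\theta}{D^{3/2}}-\frac{(k-1)\cos\theta}{a\sqrt D}-\frac{P^2\cos\theta}{aD^{3/2}}\\
&=\frac{\cos\theta\,\sin^2\theta}{aD^{3/2}}\,\big(1-P^2+aP'\big).
\end{align*}
Let $E=\{\cos\theta<0\}$. Then $X$ is the outer unit normal along $\p E$, while $\div X\le0$ in $E$ and $\div X\ge0$ outside $E$. Suppose that $F$ differs from $E$ in a compact subset of a bounded open set $U$. The divergence theorem gives
\[
\mathrm{Per}(F;U)-\mathrm{Per}(E;U)\ge\int_{F\setminus E}\div X-\int_{E\setminus F}\div X\ge0 .
\]
The two poles do not contribute, since $X$ is bounded.
\end{proof}

This is the sub-calibration method that goes back to \cite{BDG}. For a cone over a round sphere, $X$ is the unit normal field of the level sets of $r^{\alpha}\cos\theta$ for a suitable $\alpha$. Barriers of that type were used in \cite{DJX}.

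\begin{theorem}\label{examples}
The resolved conifold, with its Calabi--Yau metric, contains an area-minimizing hypersurface diffeomorphic to $S^1\times\R^4$. The Bryant--Salamon $G_2$ manifold $S^3\times\R^4$ contains an area-minimizing hypersurface diffeomorphic to $S^2\times\R^4$. Both ambient manifolds are Ricci-flat and satisfy C2) and C3).
\end{theorem}

\begin{proof}
Both metrics are Ricci-flat, asymptotically conical and of the form \eqref{bundle}, with fibre $\R^4$. The bundles are trivial over a hemisphere, hence over an equator. It remains to check the hypotheses of Theorem \ref{calib}.

For the resolved conifold \cite{CO}, $k=2$ and $n=5$. In the coordinates of \cite{PT} the metric is
\[
\frac{dt^2}{\sigma}+\frac{\sigma t^2}{9}\,e_\psi^2+\frac{t^2}{6}\,g_1+\frac{t^2+6}{6}\,g_2,\qquad \sigma=\frac{t^2+9}{t^2+6}.
\]
Here $g_1,g_2$ are unit round metrics on $S^2$, the second one being the base, and $e_\psi$ is a connection form. So $W$ is a constant multiple of $t^3\sqrt{(t^2+9)(t^2+6)}$, and
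\[
H=\sqrt\sigma\Big(\frac3t+\frac t{t^2+9}+\frac t{t^2+6}\Big),\qquad \frac{a'}a=\sqrt\sigma\,\frac t{t^2+6}.
\]
The inequality $5a'/a\le H$ reduces to $\frac{24}{t^2+6}\ge\frac9{t^2+9}$, which is true. Also $aH\to5/\sqrt6>2$.

For the Bryant--Salamon metric \cite{BS}, $k=3$ and $n=6$. With $t\ge1$ we have $dr=(1-t^{-3})^{-1/2}dt$ and $a=t/\sqrt3$, and the fibre spheres are round of radius $\frac23t(1-t^{-3})^{1/2}$. Thus $W$ is a constant multiple of $t^6(1-t^{-3})^{3/2}$. It follows that $H\ge6a'/a>0$ and $aH\to2\sqrt3>3$.
\end{proof}

\section{A class of manifolds with non-negative curvature operator}

In this section $3\le n\le6$, the manifold $N^{n+1}$ satisfies C1$'$), C2), C3), and $M$ is stable with at most Euclidean volume growth. We use the following known facts, for which see \cite[Sections 4 and 5]{DJX}.

\begin{enumerate}
\item[(a)] By Colding--Minicozzi \cite{CM}, a suitable multiple $\rho$ of a power of the Green function satisfies, with $f=\rho^2/2$,
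\begin{equation}\label{rho}
\rho/r\to1,\qquad|\bn\rho|\to1,\qquad|\Hess f-\bar g|\to0\qquad\text{as }r\to\infty .
\end{equation}
We modify $\rho$ near the pole so that it is smooth and positive.
\item[(b)] The injectivity radius of $N$ is at least $c\rho$ by \cite{CGT}. Consequently, blow-downs of $N$ subconverge in $C^{1,\alpha}$ away from the vertex of the limit cone.
\item[(c)] $M$ is properly immersed and each of its ends has infinite volume \cite[Theorem 5.1]{DJX}.
\end{enumerate}
Moreover $M$ is non-compact. Indeed, by Laplacian comparison a closed minimal hypersurface would force $N$ to have at most linear volume growth.

Since $M$ is minimal, \eqref{rho} gives
\begin{equation}\label{lap}
\Delta f=n+o(1),\qquad|\na\rho|^2=1-\langle\bn\rho,\nu\rangle^2+o(1)\qquad\text{on $M$, as }\rho\to\infty .
\end{equation}

\begin{lemma}\label{curv}
There is a constant $C$ such that $|A|\le C/\rho$ on $M$.
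\end{lemma}

\begin{proof}
Suppose not. Since $M$ is proper, the usual point selection gives $x_j\in M$ and $L_j\to\infty$ with the following properties. We have $\rho(x_j)\to\infty$, the numbers $r_j=|A(x_j)|^{-1}$ satisfy $r_j/\rho(x_j)\to0$, and $|A|\le2/r_j$ on the intrinsic ball of radius $L_jr_j$ about $x_j$.

By C3) and (b), the monotonicity formula applies in the ball of radius $c\rho(x_j)$ about $x_j$. So the area of $M$ over $B_s(x_j)$ is at most $Cs^n$ for $s\le c\rho(x_j)$.

Rescale by $1/r_j$. The ambient metrics converge to the Euclidean metric in $C^{1,\alpha}$, and Schauder estimates in harmonic coordinates give $C^2$ convergence of a subsequence of the hypersurfaces. The limit is a complete two-sided stable minimal immersion into $\R^{n+1}$ with Euclidean volume growth and $|A|=1$ at one point. But such an immersion is flat, by \cite{SSY} for $n\le5$ and by \cite{Be} for $n=6$.
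\end{proof}

The errors in \eqref{lap} need not be integrable in $\log\rho$. We therefore claim conical behaviour only along a sequence of radii.

\begin{lemma}\label{cone}
There are radii $R_i\nearrow\infty$ and a closed Riemannian manifold $(Y_\infty,h)$ with continuous metric such that the following holds. For every $K>1$, the regions $M\cap\{R_i/K\le\rho\le KR_i\}$, rescaled by $1/R_i$, converge in $C^2$ as immersions to
\[
\big([1/K,K]\times Y_\infty,\ d\rho^2+\rho^2h\big).
\]
On the limit we have $\Hess f=g$, $A(\na\rho,\cdot)=0$ and $|A|^2=\rho^{-2}S$, where $S$ is a continuous function on $Y_\infty$. Moreover,
\begin{equation}\label{link}
\int_{Y_\infty}S\psi^2\le\int_{Y_\infty}|\na\psi|^2+\frac{(n-2)^2}4\int_{Y_\infty}\psi^2\qquad\text{for all Lipschitz }\psi .
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\zeta$ with $\zeta=1$ on $[0,1]$, $\zeta'<0$ on $(1,2)$ and $\zeta=0$ on $[2,\infty)$. The function
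\[
\Theta(R)=R^{-n}\int_M\zeta(\rho/R)
\]
is bounded for $R\ge1$. Integrating the divergence of $\zeta(\rho/R)\na f$ over $M$ and using \eqref{lap}, we find
\[
R\,\Theta'(R)=e(R)+o(1),\qquad e(R)=R^{-n}\int_M\frac\rho R\,\Big|\zeta'\Big(\frac\rho R\Big)\Big|\,\langle\bn\rho,\nu\rangle^2\ge0 .
\]
Hence $T^{-1}\int_0^Te(e^t)\,dt\to0$ as $T\to\infty$. So we can choose $R_i\nearrow\infty$ with $\int_{R_i/i}^{iR_i}e(R)\,R^{-1}dR\le1/i$. By Fubini's theorem, for each $K$,
\begin{equation}\label{tang}
R_i^{-n}\int_{M\cap\{R_i/K\le\rho\le KR_i\}}\langle\bn\rho,\nu\rangle^2\longrightarrow0 .
\end{equation}

Rescale by $1/R_i$ and pass to a subsequence. The ambient metrics converge in $C^{1,\alpha}$. By \eqref{rho} the functions $f/R_i^2$ converge in $C^2$ to a function, again called $f=\rho^2/2$, with $\Hess f=\bar g$ and $|\bn\rho|=1$. The flow of $\bn f$ consists of homotheties, and these are of class $C^{2,\alpha}$. By Lemma \ref{curv}, the area bound and Schauder estimates, the hypersurfaces converge in $C^2$ to a proper immersion $M_\infty$.

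By \eqref{tang}, $\bn f$ is tangent to $M_\infty$. So $M_\infty$ is invariant under the homotheties. It is therefore the cone over the compact set $Y_\infty=M_\infty\cap\{\rho=1\}$, and $|A|^2=\rho^{-2}S$. Tangency also gives $\Hess f=g$ on $M_\infty$. Differentiating $\langle\bn f,\nu\rangle=0$ gives $A(\na f,\cdot)=0$.

Finally, the inequality $\int|A|^2\phi^2\le\int|\na\phi|^2$ passes to $M_\infty$. Insert
\[
\phi=\rho^{(2-n)/2}\,\xi\big(L^{-1}\log\rho\big)\,\psi
\]
with a fixed nonzero $\xi\in C_c^\infty(\R)$, and let $L\to\infty$. This gives \eqref{link}.
\end{proof}

\begin{proposition}\label{sections}
For large $i$, the level set $Y_i=M\cap\{\rho=R_i\}$ is regular and diffeomorphic to $Y_\infty$. Each of its components has finite fundamental group, and every connected covering of a component has $b_p=0$ for $0<p<n-1$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{cone}. Rescale so that $R_i=1$, and view $Y_i$ as a submanifold of codimension two in $N$. In the normal direction $\nu$, its second fundamental form is the restriction $A'$ of $A$. In the direction $\na\rho/|\na\rho|$ it is $B=\Hess_Mf/|\na f|$.

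By Lemma \ref{cone}, $B\to I$ and $\mathrm{tr}\,A'\to0$ uniformly, while $A'$ stays bounded. Let $A^\circ$ be the trace-free part of $A'$. The Gauss equation and C1$'$) give
\[
\cR_{Y_i}\ge B\wedge B+A'\wedge A'\ge k_iI+A^\circ\wedge A^\circ,\qquad k_i\to1 .
\]
The metrics of $Y_i$ converge uniformly to $h$, and $|A^\circ|^2\le|A|^2\to S$ uniformly. So \eqref{link} yields, on each component,
\[
\lambda_1(-\Delta-|A^\circ|^2)\ge-\frac{(n-2)^2}4-o(1).
\]
Since $(n-2)^2/4<n-1$ for $3\le n\le6$, Proposition \ref{closed} applies with $m=n-1$ when $i$ is large.
\end{proof}

\section{Non-existence of topologically non-trivial area-minimizing hypersurfaces}

The first result of this section needs neither C2) nor C3).

\begin{theorem}\label{L2}
Let $N^{n+1}$ have non-negative curvature operator, $3\le n\le6$, and let $M$ be stable with infinite volume. Let $1\le p\le n-1$. If $n=6$ and $2\le p\le4$, assume in addition that the intrinsic balls about some point of $M$ satisfy $\mathrm{Vol}(B^M_R)\le CR^6$ for large $R$. Then $M$ carries no nonzero $L^2$ harmonic $p$-form.
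\end{theorem}

\begin{proof}
Let $\om$ be such a form. It is closed and coclosed, since $M$ is complete. Put $\beta=p(n-p)/n$, so that $\cW(\om)\ge-\beta|A|^2|\om|^2$ by Lemma \ref{weitz}. Let $\eta_R$ be a cut-off function equal to $1$ on $B^M_R$, supported in $B^M_{2R}$, with $|\na\eta_R|\le2/R$.

\emph{Case 1: $n\le5$, or $p\in\{1,n-1\}$.} Then $\beta<1+1/q$. Multiply \eqref{k1} by $\eta^2$, where $\eta$ has compact support, and apply \eqref{stab} to $\eta w$. This gives
\[
\Big(1+\frac1q-\beta\Big)\int\eta^2|\na w|^2\le2(\beta-1)\int\eta w\langle\na\eta,\na w\rangle+\beta\int w^2|\na\eta|^2 .
\]
By the Cauchy inequality, and letting $\ep\to0$,
\begin{equation}\label{cacc}
\int\big|\na(\eta|\om|)\big|^2\le C(n)\int|\om|^2|\na\eta|^2 .
\end{equation}
Taking $\eta=\eta_R$ and $R\to\infty$, we see that $|\om|$ is constant. So $\om=0$.

\emph{Case 2: $n=6$ and $2\le p\le4$.} Put $s=1-1/q$. Then $(s,\beta)$ is $(\frac23,\frac32)$ or $(\frac34,\frac43)$, so $s\beta=1$. Write $V=|A|^2+\Ric(\nu,\nu)$. By \eqref{k2}, $\Delta w^s+Vw^s\ge0$. Stability applied to $\eta_Rw^s$ gives
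\[
\int\eta_R^2\,w^s\big(\Delta w^s+Vw^s\big)\le\int w^{2s}|\na\eta_R|^2 .
\]
Let $U=\{\om\ne0\}$ and $\phi=|\om|^s$. Let $\ep\to0$, and use Fatou's lemma on the left and H\"older's inequality on the right:
\[
\int_U\eta_R^2\,\phi\,(\Delta\phi+V\phi)\le C\,R^{\frac6q-2}\Big(\int_{M\setminus B_R^M}|\om|^2\Big)^s .
\]
The right side tends to zero, because $q\ge3$. Hence on $U$,
\[
0=\Delta\phi+V\phi\ge s|\om|^{s-2}\cW(\om)+V\phi\ge\Ric(\nu,\nu)\,\phi\ge0 .
\]
Thus on $U$ we have $\Ric(\nu,\nu)=0$, and equality holds in Lemma \ref{weitz} with $k=0$.

Since $\cR_N\ge0$ and $\Ric(\nu,\nu)=0$, every bivector $X\wedge\nu$ lies in the kernel of $\cR_N$. By the Codazzi equation, $\na A$ is totally symmetric on $U$. On $U\cap\{A\ne0\}$ the tensor $A$ has two eigenvalues, which are constant multiples of each other, and both multiplicities are at least two. If $e_i,e_j$ are orthonormal eigenvectors for the same eigenvalue $\kappa$, then
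\[
e_i(\kappa)=(\na_iA)(e_j,e_j)=(\na_jA)(e_i,e_j)=0 .
\]
So both eigenvalues are locally constant, and $\na|A|^2=0$ on $U$.

If $\om\not\equiv0$, then $U$ is dense by unique continuation \cite{AKS}, and $|A|$ is constant on $M$. Stability gives
\[
|A|^2\,\mathrm{Vol}(B^M_R)\le4R^{-2}\,\mathrm{Vol}(B^M_{2R})\qquad\text{for all }R.
\]
As the volume growth is polynomial, this forces $A\equiv0$. The argument of Case 1 now applies with $\beta=0$, and gives $\om=0$.
\end{proof}

\begin{corollary}\label{exact}
Under the hypotheses of Theorem \ref{L2}, if $M$ is orientable, then every closed $p$-form with compact support is exact.
\end{corollary}

\begin{proof}
By Theorem \ref{L2} and the $L^2$ Hodge decomposition, such a form $\alpha$ is an $L^2$ limit of differentials of compactly supported forms. So $\int\alpha\wedge\alpha'=0$ for every closed compactly supported $(n-p)$-form $\alpha'$. By Poincar\'e duality, $\alpha$ is exact.
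\end{proof}

This applies to any orientable area-minimizing hypersurface of infinite volume in a complete manifold of dimension $4$ to $7$ with non-negative curvature operator. All intersection numbers of compact cycles in such a hypersurface vanish.

From now on $N$ and $M$ are as in Section 4, and $i$ is large. Let $\widetilde M$ be the universal covering of $M$, and lift $\rho$ to it. Fix a point of $\widetilde M$, and let $D_i$ be the component of $\{\rho\le R_i\}\subset\widetilde M$ containing that point. The sets $D_i$ increase and exhaust $\widetilde M$.

\begin{lemma}\label{compact}
Each $D_i$ is compact and has connected boundary. The group $\pi_1(M)$ is finite and preserves $D_i$ for large $i$.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $\p D_i$. It covers a component of $Y_i$, so it is compact by Proposition \ref{sections}. Since $\widetilde M$ is simply connected, $Y$ divides it into two open sets $E_-$ and $E_+$. We let $E_-$ be the one containing the interior of $D_i$.

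On $\{\rho\ge R_i\}$, \eqref{lap} gives
\[
\Delta\rho^{-1/2}=-\tfrac12\rho^{-5/2}\big(\Delta f-\tfrac52|\na\rho|^2\big)<0 .
\]
So $\min\{\rho^{-1/2},R_i^{-1/2}\}$ is a positive superharmonic function on $\widetilde M$ that attains its maximum along $Y$. If $\rho>R_i$ somewhere in $E_\pm$, this function drops below its boundary value there, and hence $E_\pm$ is a non-parabolic end. This is the case for $E_+$.

Two non-parabolic ends would give a non-constant harmonic function with finite Dirichlet integral \cite{LT}. That contradicts Theorem \ref{L2} for $p=1$, where no volume bound is needed. This step is the argument of \cite{CSZ,LW}. Therefore $\rho\le R_i$ on $E_-$, which means that $D_i=\overline{E_-}$ and $\p D_i=Y$.

Now $D_i$ covers a compact domain of $M$, and $\p D_i$ is compact and non-empty. So this covering is finite and $D_i$ is compact. The stabilizer of $D_i$ in $\pi_1(M)$ acts freely on $\p D_i$. Its order is at most the largest order of the fundamental group of a component of $Y_\infty$, which does not depend on $i$. Every deck transformation moves the base point into $D_i$ for large $i$, and then it preserves $D_i$. The lemma follows.
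\end{proof}

\begin{lemma}\label{ball}
$M$ is simply connected, and each $D_i$ has the rational homology of a point.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, $\widetilde M$ is a finite covering of $M$. So it has at most Euclidean volume growth, and Corollary \ref{exact} applies to it in all degrees.

Let $1\le p\le n-2$. Since $H^p(\p D_i;\R)=0$, every class in $H^p(D_i;\R)$ is represented by a closed form with compact support in the interior of $D_i$. Extended by zero, this form is exact on $\widetilde M$. Hence $H^p(D_i;\R)=0$. As $\p D_i$ is connected, we also get
\[
H^{n-1}(D_i;\R)\cong H_1(D_i,\p D_i;\R)=0 .
\]
Thus $D_i$ is rationally acyclic and $\chi(D_i)=1$. The finite group $\pi_1(M)$ acts freely on $D_i$ for large $i$, so its order divides $1$.
\end{proof}

For $n=4$ we need one more step. It localizes \eqref{cacc} to coverings of $D_i$, which need not extend to $M$.

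\begin{lemma}\label{four}
If $n=4$ and $i$ is large, then $D_i$ has no connected finite covering of degree $d\ge2$.
\end{lemma}

\begin{proof}
Fix a large number $K$, to be chosen below, and rescale so that $R_i=1$. For large $i$, Lemma \ref{cone} lets us enlarge $D_i$ by a collar $\p D_i\times[1,2K]$ in $M$, with $\rho$ as its second coordinate. Suppose that the enlarged domain has a connected covering $\widehat D$ of degree $d\ge2$. Then
\[
d=\chi(\widehat D)\le1+b_2(\widehat D),
\]
so $H^2(\widehat D,\p\widehat D;\R)\cong H_2(\widehat D;\R)\ne0$.

Let $\om$ be the form of least $L^2$ norm in a nonzero relative class. It is closed and coclosed. Let $T\subset\widehat D$ be the part $1\le\rho\le2$ of the lifted collar, and put $E=\int_T|\om|^2$. By unique continuation, $E>0$.

Each component of $T$ is uniformly bi-Lipschitz to one of finitely many products $Y'\times[1,2]$, where $Y'$ covers a component of $Y_\infty$. By Proposition \ref{sections}, $b_1(Y')=b_2(Y')=0$. Hence $\om=d\tau$ on $T$ with $\int_T|\tau|^2\le CE$. Here and below, $C$ is independent of $i$, $d$ and $K$.

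Let $\zeta(\rho)$ equal $1$ near $\rho=1$ and $0$ near $\rho=2$. Define $\om'$ to be $\om$ over $D_i$, to be $d(\zeta\tau)$ on $T$, and to be zero on the rest of the collar. The difference $\om-\om'$ defines a class in the second cohomology of the collar relative to both of its ends. That group is a sum of groups $H^1(Y';\R)=0$. So $\om'$ lies in the relative class of $\om$, and minimality gives
\[
\int_{\{\rho\ge2\}}|\om|^2\le CE .
\]

Let $\eta$ equal $1$ for $\rho\le K$ and vanish near $\rho=2K$, with $|\na\eta|\le C/K$. The derivation of \eqref{cacc} is valid on $\widehat D$, so
\[
\int\big|\na(\eta|\om|)\big|^2\le CK^{-2}E .
\]
On the other hand, \eqref{lap} gives $\div(\rho^{-2}\na f)\ge\rho^{-2}$ on the collar. Multiply by $\psi^2$, where $\psi=\eta|\om|$, and integrate over the collar. The boundary term at $\rho=1$ is non-positive, and we obtain the Hardy inequality
\[
\frac E4\le\int_{\{\rho\ge1\}}\frac{\psi^2}{\rho^2}\le C\int|\na\psi|^2\le CK^{-2}E .
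\]
This is impossible when $K$ is large.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $3\le n\le6$, and let $N$ be a complete $(n+1)$-dimensional manifold satisfying C1$'$), C2) and C3). Let $M$ be a complete connected two-sided stable minimal hypersurface immersed in $N$, with at most Euclidean volume growth. Then:
\begin{enumerate}
\item $M$ is simply connected and $H_p(M;\Q)=0$ for all $p\ge1$;
\item $M$ is exhausted by compact rational homology balls, each bounded by a connected manifold whose universal covering is a closed rational homology sphere;
\item if $n=3$, then $M$ is diffeomorphic to $\R^3$, and if $n=4$, then $M$ is homeomorphic to $\R^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1) and (2) follow from Proposition \ref{sections} and Lemmas \ref{compact} and \ref{ball}.

If $n=3$, then $\p D_i\cong S^2$. By van Kampen's theorem $D_i$ is simply connected, so it is a ball by the Poincar\'e conjecture. An increasing union of open $3$-balls is homeomorphic to $\R^3$ \cite{Br}, and hence diffeomorphic to it.

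Let $n=4$. The group $H_1(D_i;\Z)$ is finite, and it is trivial by Lemma \ref{four}. Hence $H_1(D_i,\p D_i;\Z)=0$. By duality and universal coefficients, $H_3(D_i;\Z)=0$ and $H_2(D_i;\Z)$ is torsion free. So $D_i$ is acyclic over $\Z$.

Its boundary is then an integral homology $3$-sphere with finite fundamental group. By Perelman's theorem it is $S^3$ or the Poincar\'e sphere. By Rokhlin's theorem the latter bounds no smooth acyclic $4$-manifold, so $\p D_i\cong S^3$. Van Kampen's theorem now shows that $D_i$ and $M\setminus D_i$ are simply connected. Thus $M$ is contractible and simply connected at infinity. By Freedman \cite[Corollary 1.2]{Fr}, such a $4$-manifold is homeomorphic to $\R^4$.
\end{proof}

\begin{corollary}
Let $3\le n\le6$, and let $N^{n+1}$ satisfy C1$'$), C2) and C3). Then $N$ contains no area-minimizing hypersurface with non-trivial fundamental group or with a nonzero Betti number in positive degree.
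\end{corollary}

\begin{remark}
For every $n\ge7$ the corollary fails in $N=\R^{n+1}$, as the product of the Hardt--Simon hypersurface $S^3\times\R^4$ with $\R^{n-7}$ shows. For $n=5,6$ it fails if C1$'$) is replaced by $\Ric=0$, by Theorem \ref{examples}. We do not know whether non-negative sectional curvature suffices, whether C3) can be dropped, or whether $M$ can have torsion in its homology when $n=5,6$.
\end{remark}

\end{document}
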